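\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{float}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\crefname{lemma}{Lemma}{Lemmas}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\est}{est}
\newcommand{\free}{\mathsf{free}}

\title{Fault-Tolerant Routings of Constant Diameter\\ in All $k$-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the \emph{fault-tolerant routing} problem of Dolev, Halpern, Simons, and Strong [STOC'84]. A \emph{routing} of a graph fixes one path between each pair of vertices before any failure is known. After some vertices and edges fail, a message must travel along a sequence of routes that are still intact. The cost of the routing is the largest number of routes that a message needs, that is, the diameter of the \emph{surviving route graph}. Dolev et al.\ showed that every $k$-connected graph has a routing of cost $O(k)$ against any $k-1$ failures, and conjectured that constant cost is possible. For $n$-vertex graphs, this was known when $n\ge 2k^2$.

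We first extend the range to linear connectivity: for an absolute constant $c>0$, every $k$-connected graph with $k\le cn$ has a routing of cost at most $13$.

We then prove the conjecture in full. Every $k$-connected graph has a routing whose surviving route graph has diameter $O(1)$ after any $k-1$ vertex or edge failures, where the constant depends on neither $k$ nor $n$. The routing is bidirectional and can be found in randomized polynomial time.
\end{abstract}

\section{Introduction}

We consider the \emph{fault-tolerant routing} problem of Dolev, Halpern, Simons, and Strong~\cite{DHSS}. We are given an undirected graph $G$ and must choose a \emph{routing} $\rho$, which assigns to each pair of vertices $u,v$ a single path $\rho(u,v)$ between them. An adversary who knows $\rho$ then chooses a set $F$ of faulty vertices and edges. The \emph{surviving route graph} $R(G,\rho)/F$ has the non-faulty vertices as its vertex set, and joins $u$ and $v$ when $\rho(u,v)$ contains no fault. The goal is to keep the diameter of this graph small for every $F$. We treat the strongest form of the problem that connectivity allows: $G$ is $k$-connected and $F$ is any set of at most $k-1$ faults.

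\paragraph{Motivation} In many networks, routes are computed once and stored in tables. When the route between two nodes breaks, they can still communicate by relaying through other nodes, with each leg following a stored route. Forwarding along a route is cheap, while the end of a leg may involve expensive work such as decryption or error correction. The number of legs is therefore a natural measure of the damage caused by the faults. It also bounds the number of rounds in which a node can reach all others by flooding over the stored routes, and so the time needed to distribute new tables~\cite{DHSS,PS}.

The problem also asks a basic question about connectivity. Menger's theorem protects a pair of vertices from $k-1$ faults by storing $k$ paths for that pair. Here we store only one path per pair, and ask whether short concatenations of the stored paths give the same protection.

\paragraph{Prior Work}$ $\\
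\textbf{General graphs.} Shortest paths are a poor choice: with a shortest-path routing, one faulty vertex can leave a surviving route graph of diameter $\Omega(n)$, where $n$ is the number of vertices~\cite{DHSS}. Dolev et al.\ gave a better construction, known as the \emph{kernel routing}. It fixes a minimum separator and connects each remaining vertex to it by a \emph{fan}, a family of paths that share only their first vertex. Since $k-1$ faults cannot hit all $k$ paths of a fan, each vertex keeps a route into the separator. The resulting diameter is $O(k)$. Dolev et al.\ conjectured that a constant bound is achievable (see also~\cite{PS}). Peleg and Simons~\cite{PS} showed that the kernel routing has constant diameter if the number of faults is halved, to $\lfloor (k-1)/2\rfloor$.

\medskip
\noindent\textbf{Graphs of low connectivity.} Peleg and Simons~\cite{PS} confirmed the conjecture for several families, including all graphs of maximum degree less than a small constant times $n^{1/3}$. Work of Kawaguchi and Wada~\cite{KW} and of Wada and Chen~\cite{WC} gives diameter at most $3$ whenever $n\ge 2k^2$. To our knowledge, this is the widest range of $k$ in which the conjecture was known for all graphs.

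There is a simple reason for a threshold near $k=\sqrt n$. Among any $k$ fixed centers, one survives. If every vertex has a fan into the neighborhood of every center, then all vertices stay close to the surviving center. But these fans use $k^2$ routes per vertex, and a vertex has only $n-1$ routes. This leaves the question:

\begin{center}
\emph{Question: Does every $k$-connected graph, however large $k$ is, have a routing whose surviving route graph has constant diameter after any $k-1$ faults?}
\end{center}

\noindent\textbf{Related settings.} Sharper bounds hold in special networks. For example, every shortest-path routing of the hypercube has surviving diameter at most $3$ when there are fewer faults than dimensions~\cite{DHSS}. Broder, Dolev, Fischer, and Simons~\cite{BDFS} studied the variant in which the network is designed together with its routing. Manabe, Imase, and Soneoka~\cite{MIS} gave a sufficient condition for constant diameter in directed graphs.

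\subsection{Our Results}

We answer the question positively. We begin with the case in which the connectivity is at most a small constant fraction of $n$, where the diameter bound is small.

\begin{theorem}\label{thm:sparse}
There is an absolute constant $c>0$ such that every $n$-vertex $k$-connected graph $G$ with $k\le cn$ has a routing $\rho$ satisfying
$$
\diam\bigl(R(G,\rho)/F\bigr)\le 13
$$
for every set $F$ of at most $k-1$ vertices and edges. If $F$ contains only vertices, the diameter is at most $12$.
\end{theorem}

Our main theorem removes the restriction on $k$ and proves the conjecture of Dolev, Halpern, Simons, and Strong.

\begin{theorem}\label{thm:main}
There is an absolute constant $D$ such that every $k$-connected graph $G$ has a routing $\rho$ satisfying
$$
\diam\bigl(R(G,\rho)/F\bigr)\le D
$$
for every set $F$ of at most $k-1$ vertices and edges. A randomized algorithm with expected polynomial running time outputs such a routing with probability at least $1-1/n$.
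\end{theorem}

One construction proves both theorems. It is bidirectional, meaning that a pair uses the same path in both directions, and it routes every adjacent pair along its own edge. The number of faults cannot be increased, since $k$ faults may disconnect $G$.

We have not optimized the constants $1/c$ and $D$, and the values given by our proof are very large (on the order of $10^{19}$ and $10^{20}$). We do not determine the best value of $D$, nor whether \Cref{thm:main} extends to directed graphs.

\section{Technical Overview}

This section is informal. We assume that $F$ consists of exactly $k-1$ vertices, and we write $N(v)$ for the neighborhood of $v$. The quantity that drives the proof is the \emph{surviving degree} $r(v)=|N(v)\setminus F|$.

\subsection{Connectivity at Most $cn$}

\paragraph{Diameter $4$ when surviving degrees are large.}
Route each adjacent pair along its edge. For each other pair, take $k$ internally disjoint paths and choose one at random. For a fixed $F$, each route between non-faulty vertices then survives with probability at least $1/k$, independently of the others.

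Suppose that $r(a),r(b)\ge k/3$. With constant probability, a given vertex $z$ has surviving routes both to a neighbor of $a$ and to a neighbor of $b$. Hence $a$ and $b$ are within distance $4$, except with probability $e^{-\Omega(n)}$. There are only $e^{O(k\log(n/k))}$ fault sets, so a union bound succeeds when $k\le cn$.

\paragraph{Handling small surviving degrees.}
Surviving degrees need not be large. For example, join $k-2$ new vertices to each other and to all vertices of a cycle. The resulting graph is $k$-connected, and $k-1$ faults can reduce it to a path.

The key observation is that \emph{a vertex of small surviving degree almost determines the fault set}. Every vertex $v$ has at least $k$ neighbors and there are only $k-1$ faults, so $F$ and $N(v)$ differ in fewer than $2r(v)$ vertices. We use this in three ways.

First, we choose the random routes more carefully. If $u$ and $v$ have a surviving common neighbor, they are already at distance at most $2$. So we may assume that all their common neighbors are faulty, and choose among disjoint paths that avoid them. The survival probability improves from $1/k$ to about $1/(r(u)+r(v))$.

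Second, a vertex $x$ can estimate all surviving degrees in advance, up to an additive error $r(x)$, by pretending that $F=N(x)$. We give $x$ a single fan, aimed at the $k$ available vertices with the largest estimates. Let $\tau$ be a suitable quantile of the surviving degrees. Then either $x$ or the end of a surviving path of its fan has surviving degree at least $\tau/3$.

Third, there are only $(n/\tau)^{O(\tau)}$ fault sets with a given value of $\tau$, so the union bound becomes cheaper as $\tau$ decreases.

One difficulty remains. A vertex $w$ with $r(w)\ge\tau/3$ may have neighbors of much larger surviving degree, and their routes are unlikely to survive. In that case we move to such a neighbor. If ``much larger'' means a factor of about $(n/\tau)^{1/3}$, then we move at most twice. We end at a vertex whose neighborhood is large enough to make up for the low survival probability of its routes, and the first argument applies again.

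\subsection{Arbitrary Connectivity}

For large $k$, the right size parameter is $m=n-k$, because only $m+1$ vertices survive. This raises two issues.

The first is that the random routes help only if $\tau$ is much smaller than $m$ and many \emph{surviving} vertices have surviving degree at most $\tau$. When either condition fails, we show that the surviving route graph contains only a constant number of disjoint balls of constant radius. Since it is connected, its diameter is then constant. This way of bounding the diameter is standard for graphs of large minimum degree (see~\cite{EPPT}).

The second is that $m$ may be far smaller than $\log n$, which rules out a union bound over the whole graph. However, if two survivors $a,b$ are far apart, then every survivor is non-adjacent to $a$ or to $b$. All survivors then lie in a set of at most $2m$ vertices determined by $a$ and $b$. The bad events are therefore local, and we can apply the Lov\'asz Local Lemma.

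\section{Preliminaries}

Throughout, $G=(V,E)$ is a simple undirected $k$-connected graph on $n$ vertices. That is, $n\ge k+1$, and deleting fewer than $k$ vertices leaves $G$ connected. We set
$$
m:=n-k\qquad\text{and}\qquad C:=10^{19}.
$$
Every vertex $v$ has degree at least $k$, so $|V\setminus N(v)|\le m$. Note that $V\setminus N(v)$ contains $v$ itself.

\paragraph{Disjoint paths.}
We use two forms of Menger's theorem~\cite[Section 3.3]{Diestel}. In an $s$-connected graph, any two vertices are joined by $s$ internally disjoint paths. In a $k$-connected graph, for every vertex $x$ and every set $T$ of $k$ other vertices, there is a \emph{fan} from $x$ to $T$: a family of $k$ paths from $x$, one ending at each vertex of $T$, any two of which share only $x$. Both can be found in polynomial time. Replacing the path to a neighbor $y\in T$ of $x$ by the edge $xy$ leaves a fan, and we always make this replacement.

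\paragraph{Ball packing.}
If a connected graph has diameter at least $(2h+1)t$, then it has $t+1$ pairwise disjoint balls of radius $h$. Indeed, we can place their centers $2h+1$ steps apart along a shortest path.

\paragraph{The Local Lemma.}
Consider $M$ events determined by finitely many independent random variables. Suppose that each has probability at most $p$ and shares variables with at most $d\ge1$ of the others, and that $ep(d+1)\le1$. The \emph{resampling procedure} draws all variables and, while one of the events holds, redraws the variables of that event. We use the following facts.
\begin{enumerate}[label=(L\arabic*),itemsep=0em]
\item With positive probability, none of the events holds~\cite{EL,MT}.
\item The resampling procedure stops after at most $M/d$ redraws in expectation~\cite{MT}.
\item If a further event $\mathcal E$, determined by the same variables, shares variables with at most $d$ of the $M$ events, then it holds for the output of the procedure with probability at most $e\Pr[\mathcal E]$~\cite{HSS}.
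\end{enumerate}

\paragraph{Reduction to vertex faults.}
The next lemma lets us assume that the faults are exactly $k-1$ vertices.

\begin{lemma}\label{lem:reduction}
Let $\rho$ route every adjacent pair along its edge, and suppose that $\diam(R(G,\rho)/F')\le\Delta$ for every set $F'$ of exactly $k-1$ vertices. Then $\diam(R(G,\rho)/F)\le\Delta+1$ for every $F\subseteq V\cup E$ with $|F|\le k-1$. If $F\subseteq V$, the bound is $\Delta$.
\end{lemma}

\begin{proof}
Let $a,b$ be distinct non-faulty vertices. Suppose first that $ab$ is not a faulty edge. Replace each faulty edge by one of its endpoints outside $\{a,b\}$, and add further vertices outside $\{a,b\}$ to obtain a set $F'$ of exactly $k-1$ vertices. This is possible because $n\ge k+1$. A path that avoids $F'$ also avoids $F$, so $a$ and $b$ are within distance $\Delta$.

Now suppose that $ab\in F$. Call a neighbor $a'\ne b$ of $a$ \emph{blocked} if $F$ contains $a'$, $aa'$, or $a'b$. There are at least $k-1$ such neighbors, and each of the at most $k-2$ other faults blocks at most one. An unblocked $a'$ is at distance $1$ from $a$, and at distance at most $\Delta$ from $b$ by the first case.
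\end{proof}

\paragraph{Surviving degrees.}
From now on, a \emph{fault set} is a set $F$ of exactly $k-1$ vertices. The following notation depends on $F$. The set of \emph{survivors} is $S:=V\setminus F$, so $|S|=m+1$. For every $v\in V$, faulty or not, let
$$
r(v):=|N(v)\cap S|.
$$
Since $v$ has more than $|F|$ neighbors, $r(v)\ge1$. List the $n$ values $r(v)$ in non-decreasing order, let $\tau_0$ be the value in position $\lceil m/4\rceil$, and define
$$
\tau:=\min\{k,\tau_0\},\qquad
L:=\{v\in V\mid \min\{k,r(v)\}\le\tau\},\qquad
Y:=L\cap S.
$$
Thus $|L|\ge m/4$, and at most $\lceil m/4\rceil-1$ vertices have $r(v)<\tau$.

We abbreviate $R(G,\rho)/F$ to $R$. Our routings send adjacent pairs along their edges, so $R$ contains $G-F$ as a spanning subgraph. In particular, $R$ is connected.

\section{Upper Bound}

In this section we prove \Cref{thm:sparse,thm:main}. We first describe the algorithm and state the guarantee of each part. We then prove these guarantees, combine them, and bound the running time.

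\subsection{The Algorithm}

For vertices $x,y$, define
$$
\est_x(y):=|N(y)\setminus N(x)|.
$$
This quantity does not depend on the faults. It is the surviving degree that $y$ would have if exactly the neighbors of $x$ failed. Both parts of the algorithm rest on the following inequalities.

\begin{restatable}{lemma}{lemestimates}\label{lem:estimates}
For every fault set $F$ and all $x,y\in V$:
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item $|F\setminus N(x)|\le r(x)-1$;
\item $k-|N(x)\cap N(y)|\le r(x)+r(y)-1$;
\item $|\est_x(y)-r(y)|\le r(x)$.
\end{enumerate}
\end{restatable}

\subsubsection{Random Routes That Avoid Common Neighbors}

Each non-adjacent pair $\{u,v\}$ independently draws a path and a label, as in \Cref{alg:draw}. The label either reserves the pair for the fan of one of its endpoints or leaves it free. The candidate paths are fixed in advance. They exist because deleting a set $Z$ of fewer than $k$ vertices leaves a $(k-|Z|)$-connected graph.

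\begin{algorithm}[H]
\caption{\textsc{DrawPair}$(u,v)$}
\label{alg:draw}
\begin{algorithmic}[1]
\REQUIRE Distinct non-adjacent vertices $u,v$.
\ENSURE A random variable $\xi_{uv}$ consisting of a label and a $u$--$v$ path.
\STATE $Z\gets N(u)\cap N(v)$
\IF{$|Z|<k$}
    \STATE Let $s\gets k-|Z|$, and let $P_1,\dots,P_s$ be internally disjoint $u$--$v$ paths in $G-Z$.
\ELSE
    \STATE Let $s\gets1$, and let $P_1$ be any $u$--$v$ path.
\ENDIF
\STATE Draw $\ell\in\{u,v,\free\}$ and $i\in\{1,\dots,s\}$ uniformly and independently.
\STATE \textbf{return} $\xi_{uv}=(\ell,P_i)$
\end{algorithmic}
\end{algorithm}

Given a fault set $F$, call a pair of distinct survivors \emph{linked} if they are adjacent, or have a common neighbor in $S$, or drew the label $\free$ together with a path that avoids $F$. Free pairs will keep their drawn paths, so a linked pair is at distance at most $2$ in $R$. For fixed $F$, whether a pair is linked depends only on its own variable.

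\begin{restatable}{lemma}{lemlink}\label{lem:link}
For every fault set $F$ and all distinct $u,v\in S$,
$$
\Pr[\{u,v\}\text{ is linked}]\ge\frac{1}{3\min\{k,\,r(u)+r(v)\}}.
$$
\end{restatable}

\subsubsection{Fans to Vertices of Large Estimated Degree}

Each vertex $x$ receives one fan. Routing along fans goes back to~\cite{DHSS,PS}; the new ingredient here is the choice of targets. Call $y$ \emph{available} to $x$ if $y\in N(x)$, or if $\{x,y\}$ is a non-adjacent pair with label $x$. At least $k$ vertices are available to $x$.

\begin{algorithm}[H]
\caption{\textsc{ChooseFan}$(x)$}
\label{alg:fan}
\begin{algorithmic}[1]
\REQUIRE A vertex $x$ and the labels of the non-adjacent pairs that contain it.
\ENSURE A set $T(x)$ of $k$ vertices and a fan from $x$ to $T(x)$.
\STATE Let $T(x)$ consist of $k$ available vertices $y$ with the largest values of $\est_x(y)$.
\STATE \textbf{return} $T(x)$ and a fan from $x$ to $T(x)$
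\end{algorithmic}
\end{algorithm}

The paths of this fan will be routes. Let $\mathcal A_x$ be the event that more than $3m/4$ vertices of $V\setminus\{x\}$ are unavailable to $x$.

\begin{restatable}{lemma}{lemfan}\label{lem:fan}
If $\mathcal A_x$ does not hold, then for every fault set $F$ with $x\notin F$, some survivor $w$ with $r(w)\ge\tau/3$ is at distance at most $1$ from $x$ in $R$.
\end{restatable}

The fans alone are enough for two kinds of fault sets.

\begin{restatable}{lemma}{lempacking}\label{lem:packing}
Suppose that no event $\mathcal A_x$ holds, and let $F$ be a fault set.
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item If $\tau>m/C$, then $\diam(R)<15C$.
\item If $|Y|<m/8$, then $k>m/8$ and $\diam(R)<147$.
\end{enumerate}
\end{restatable}

\subsubsection{Connecting Steady Vertices}

Call the remaining fault sets, those with $\tau\le m/C$ and $|Y|\ge m/8$, \emph{tame}. For an integer $1\le\tau\le m/C$, put
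$$
\theta=\theta(\tau):=(3m/\tau)^{1/3}.
$$
Then $\theta\ge(3C)^{1/3}>3\cdot10^6$. The function $t/\ln t$ is increasing for $t\ge3$ and exceeds $2\cdot 10^5>39\cdot3528$ at $t=3\cdot10^6$. Hence
\begin{equation}\label{eq:theta}
e^{-\theta/3528}\le\theta^{-39}.
\end{equation}

Let $F$ be tame. A survivor $w$ is \emph{steady} if
$$
r(w)\ge\tau/3\qquad\text{and}\qquad r(v)\le\theta\,r(w)\ \text{ for all }v\in N(w)\cap S.
$$
A survivor $z$ is \emph{attached} to $w$ if $z\in N(w)\cap S$, or if $z$ is linked to some vertex of $N(w)\cap S$. Two survivors $w,w'$ \emph{meet} if some survivor is attached to both. An attached vertex is within distance $3$ of $w$ in $R$, so vertices that meet are within distance $6$. Tameness and steadiness do not depend on the random choices.

\begin{restatable}{lemma}{lemmeet}\label{lem:meet}
Let $F$ be tame and let $w,w'$ be steady. The probability that $w$ and $w'$ do not meet is at most $e^{-\tau\theta/3528}$.
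\end{restatable}

We group the possible failures into local events. For distinct non-adjacent vertices $a,b$, let
$$
U_{ab}:=V\setminus\bigl(N(a)\cap N(b)\bigr),
$$
so that $|U_{ab}|\le2m$. For an integer $1\le\tau\le m/C$, let $\mathcal F_{a,b,\tau}$ be the family of tame fault sets that have this value of $\tau$ and satisfy $S\subseteq U_{ab}$. Let $\mathcal B_{a,b,\tau}$ be the event that, for some $F\in\mathcal F_{a,b,\tau}$, two steady vertices do not meet. We refer to the events $\mathcal A_x$ and $\mathcal B_{a,b,\tau}$ as the \emph{bad events}.

\begin{restatable}{lemma}{lembad}\label{lem:bad}
Suppose that $m\ge C$. Then $\Pr[\mathcal B_{a,b,\tau}]\le\theta^{-24\tau}$. Moreover, every bad event has probability at most $(2m)^{-8}$ and shares variables with at most $2m^5$ other bad events. Consequently, there is an outcome of the variables $\xi_{uv}$ for which no bad event holds.
\end{restatable}

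\subsubsection{The Final Algorithm}

\Cref{alg:final} assembles the routing from an outcome of the variables. \Cref{sec:time} explains how to find a suitable outcome efficiently.

\begin{algorithm}[H]
\caption{\textsc{BuildRouting}$(\xi)$}
\label{alg:final}
\begin{algorithmic}[1]
\REQUIRE An outcome $\xi_{uv}$ of \textsc{DrawPair}$(u,v)$ for every non-adjacent pair.
\ENSURE A routing $\rho$.
\STATE For every edge $uv$, let $\rho(u,v)$ be that edge.
\STATE For every non-adjacent pair $\{u,v\}$, let $\rho(u,v)$ be the path in $\xi_{uv}$.
\FOR{each $x\in V$}
    \STATE Run \textsc{ChooseFan}$(x)$.
    \STATE For every $y\in T(x)\setminus N(x)$, replace $\rho(x,y)$ by the fan path from $x$ to $y$.
\ENDFOR
\STATE \textbf{return} $\rho$
\end{algorithmic}
\end{algorithm}

The route of a pair can be replaced only by the vertex named in its label. Hence every fan path is a route of $\rho$, and every free pair keeps its drawn path, as promised above.

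\subsection{Diameter Analysis}

\subsubsection{Proof of \Cref{lem:estimates}}
\lemestimates*

\begin{proof}
The vertex $x$ has at least $k-r(x)$ neighbors in $F$, and $|F|=k-1$. This gives (a). Applying (a) to both $x$ and $y$ gives
$$
|N(x)\cap N(y)|\ge|F|-(r(x)-1)-(r(y)-1)=k-r(x)-r(y)+1,
$$
which is (b). For (c), observe that
$$
N(y)\setminus N(x)\subseteq(N(y)\cap S)\cup(F\setminus N(x))
$$
and
$$
N(y)\cap S\subseteq(N(y)\setminus N(x))\cup(N(x)\cap S).
$$
The first inclusion and (a) give $\est_x(y)\le r(y)+r(x)$. The second gives $r(y)\le\est_x(y)+r(x)$.
\end{proof}

\subsubsection{Proof of \Cref{lem:link}}
\lemlink*

\begin{proof}
If $u$ and $v$ are adjacent or have a common neighbor in $S$, they are always linked. Otherwise $Z=N(u)\cap N(v)$ is contained in $F$. Thus $s=k-|Z|\ge1$, and there are exactly $s-1$ faults outside $Z$. The $s$ candidate paths avoid $Z$, are internally disjoint, and have non-faulty endpoints, so at least one of them avoids $F$. With probability at least $1/(3s)$, the pair draws such a path and the label $\free$. Finally, $s\le k$, and $s\le r(u)+r(v)$ by \Cref{lem:estimates}(b).
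\end{proof}

\subsubsection{Proof of \Cref{lem:fan}}
\lemfan*

\begin{proof}
If $r(x)\ge\tau/3$, take $w=x$. Assume now that $r(x)<\tau/3$.

The number of vertices available to $x$ is at least
$$
n-1-\lfloor3m/4\rfloor=k+\lceil m/4\rceil-1.
$$
At most $\lceil m/4\rceil-1$ vertices have surviving degree below $\tau$. So at least $k$ available vertices $y$ have $r(y)\ge\tau$, and by \Cref{lem:estimates}(c) they satisfy $\est_x(y)\ge\tau-r(x)$. By the choice of $T(x)$, every $w\in T(x)$ also satisfies $\est_x(w)\ge\tau-r(x)$. A second application of \Cref{lem:estimates}(c) gives
$$
r(w)\ge\tau-2r(x)>\tau/3\qquad\text{for all }w\in T(x).
$$
The $k$ paths of the fan share only the survivor $x$, so one of them avoids all $k-1$ faults. Its endpoint is the required vertex $w$.
\end{proof}

\subsubsection{Proof of \Cref{lem:packing}}
\lempacking*

\begin{proof}
All balls in this proof are taken in $R$, which is connected and has $m+1$ vertices.

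(a) By \Cref{lem:fan}, every ball of radius $2$ contains a vertex $w$ with $r(w)\ge\tau/3$, together with all its surviving neighbors. Its size is therefore at least $\tau/3+1>(m+1)/(3C)$. Hence there are fewer than $3C$ pairwise disjoint balls of radius $2$, and ball packing gives $\diam(R)<15C$.

(b) If $\tau=k$, then $L=V$ and $|Y|=m+1$, contrary to the assumption. So $\tau<k$, and every $v\in L$ has $r(v)\le\tau$. Let $F_0:=L\cap F$. Since $|L|\ge m/4$ and $|Y|<m/8$, we have $|F_0|>m/8$. In particular, $k>m/8$.

Let $X:=\{y\in S\mid r(y)\le m/16\}$. By \Cref{lem:estimates}(a), each $y\in X$ is non-adjacent to fewer than $m/16<|F_0|/2$ faults. It therefore has at least $|F_0|/2$ neighbors in $F_0$. On the other hand, each vertex of $F_0$ has at most $\tau$ neighbors in $S$. Counting the edges between $X$ and $F_0$ gives $|X|\cdot|F_0|/2\le\tau|F_0|$, that is,
$$
|X|\le2\tau.
$$

Consider the ball of radius $3$ around a survivor $x$, and let $w$ be the vertex given by \Cref{lem:fan}. There are two possibilities.
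\begin{itemize}[itemsep=0em]
\item All surviving neighbors of $w$ lie in $X$. Then the ball contains at least $\tau/3$ vertices of $X$.
\item Some surviving neighbor $v$ of $w$ has $r(v)>m/16$. Then the ball contains $v$ and its surviving neighbors, which are more than $(m+1)/16$ vertices in total.
\end{itemize}
A family of pairwise disjoint balls has at most $6$ members of the first kind and at most $15$ of the second. Ball packing gives $\diam(R)<7\cdot21=147$.
\end{proof}

\subsubsection{Proof of \Cref{lem:meet}}
\lemmeet*

\begin{proof}
Let $W:=N(w)\cap S$ and $W':=N(w')\cap S$. If these sets intersect, then $w$ and $w'$ meet. So assume that they are disjoint. Let $Y_0$ be a largest one of the three sets
$$
Y\cap W,\qquad Y\cap W',\qquad Y\setminus(W\cup W').
$$
Then $|Y_0|\ge m/24$, and each of $W,W'$ either contains $Y_0$ or is disjoint from it.

Fix $z\in Y_0$. If $Y_0\subseteq W$, then $z$ is attached to $w$. Otherwise $z\notin W$, and for each $v\in W$ we have
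$$
\min\{k,r(v)+r(z)\}\le r(v)+\min\{k,r(z)\}\le\theta\,r(w)+\tau\le(\theta+3)\,r(w)\le2\theta\,r(w).
$$
Here we used that $z\in L$ and that $w$ is steady. By \Cref{lem:link}, each of the $r(w)$ pairs $\{v,z\}$ with $v\in W$ is linked with probability at least $1/(6\theta\,r(w))$. These events are independent, so in both cases
$$
\Pr[z\text{ is attached to }w]\ge1-e^{-1/(6\theta)}\ge\frac1{6\theta+1}\ge\frac1{7\theta}.
$$
The same bound holds for $w'$.

Every pair used above has one endpoint in $Y_0$ and the other outside $Y_0$, and $W\cap W'=\emptyset$. Hence no pair is used twice as $z$ ranges over $Y_0$ and we consider both $w$ and $w'$. All of the attachment events are therefore independent. The probability that no $z\in Y_0$ is attached to both $w$ and $w'$ is at most
$$
\left(1-\frac1{49\theta^2}\right)^{m/24}\le\exp\left(-\frac{m}{1176\,\theta^2}\right)=\exp\left(-\frac{\tau\theta}{3528}\right),
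$$
where the last step uses $m=\tau\theta^3/3$.
\end{proof}

\subsubsection{Proof of \Cref{lem:bad}}
\lembad*

\begin{proof}
Fix $a,b,\tau$ and write $U=U_{ab}$. Since $\tau\le2^{\tau-1}\le\theta^{3(\tau-1)}$, we have
\begin{equation}\label{eq:m}
2m\le\tau\theta^3\le\theta^{3\tau}.
\end{equation}

\paragraph{Counting fault sets.}
Let $F\in\mathcal F_{a,b,\tau}$. It suffices to describe the set $S\subseteq U$. If $\tau=k$, then $S$ is obtained from $U$ by removing fewer than $\tau$ elements. If $\tau<k$, choose $z\in Y\subseteq U$, so that $r(z)\le\tau$. The symmetric difference of $S$ and $U\setminus N(z)$ is a subset of $U$ contained in
$$
(S\cap N(z))\cup(F\setminus N(z)).
$$
By \Cref{lem:estimates}(a), it has at most $2\tau$ elements. In either case, $F$ is determined by at most one vertex of $U$ and a subset of $U$ of size at most $2\tau$. Using \eqref{eq:m} and $em/\tau\le\theta^3$, we obtain
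\begin{equation}\label{eq:count}
|\mathcal F_{a,b,\tau}|\le2m\sum_{i=0}^{2\tau}\binom{2m}{i}\le2m\left(\frac{em}{\tau}\right)^{2\tau}\le\theta^{9\tau}.
\end{equation}

\paragraph{Probabilities.}
For each $F$, there are at most $(m+1)^2\le\theta^{6\tau}$ choices of $(w,w')$. By \Cref{lem:meet}, \eqref{eq:theta}, \eqref{eq:m}, and \eqref{eq:count},
$$
\Pr[\mathcal B_{a,b,\tau}]\le\theta^{15\tau}e^{-\tau\theta/3528}\le\theta^{-24\tau}\le(2m)^{-8}.
$$
A vertex $x$ has fewer than $m$ non-neighbors, each of which is unavailable to $x$ independently with probability $2/3$. The number of unavailable vertices is thus dominated by a binomial variable with parameters $m$ and $2/3$. Hoeffding's inequality and $m\ge C$ give
$$
\Pr[\mathcal A_x]\le e^{-2m(1/12)^2}=e^{-m/72}\le(2m)^{-8}.
$$

\paragraph{Dependencies.}
The event $\mathcal A_x$ is determined by the non-adjacent pairs containing $x$. The event $\mathcal B_{a,b,\tau}$ is determined by the non-adjacent pairs inside $U_{ab}$, because $S\subseteq U_{ab}$ for every $F\in\mathcal F_{a,b,\tau}$. So each bad event uses at most $2m^2$ variables.

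Conversely, consider a variable $\xi_{uv}$. It is used by $\mathcal A_u$ and $\mathcal A_v$. It is used by $\mathcal B_{a,b,\tau}$ only if $u\in U_{ab}$, that is, only if one of $a,b$ lies in $V\setminus N(u)$. There are at most $m$ choices for that vertex, at most $m-1$ for the other, and at most $m$ for $\tau$. So the variable is used by at most $m^2(m-1)+2\le m^3$ bad events. Each bad event therefore shares variables with at most $2m^5$ others. Since $e(2m)^{-8}(2m^5+1)\le1$, the last claim follows from (L1).
\end{proof}

\subsubsection{Final Analysis}

We now prove the diameter bounds of \Cref{thm:sparse,thm:main}, with $c=1/(C+1)$ and $D=15C$.

If $m<C$, run \Cref{alg:final} on any outcome. For every fault set, $R$ is connected and has $m+1$ vertices, so $\diam(R)\le m<C$.

Suppose that $m\ge C$. By \Cref{lem:bad}, we can run \Cref{alg:final} on an outcome for which no bad event holds. Let $F$ be any fault set.

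\paragraph{Case 1: $F$ is tame.}
We show that $\diam(R)\le12$. First, every survivor $x$ is within distance $3$ of a steady vertex. Indeed, \Cref{lem:fan} gives a survivor $w_0$ within distance $1$ of $x$ with
$$
r(w_0)\ge\tau/3=m/\theta^3.
$$
If $w_0$ is not steady, it has a surviving neighbor $w_1$ with $r(w_1)>m/\theta^2$. If $w_1$ is not steady either, it has a surviving neighbor $w_2$ with $r(w_2)>m/\theta$. Every survivor $v$ has $r(v)\le m<\theta\,r(w_2)$, so $w_2$ is steady.

Now let $a,b$ be distinct survivors. If they are adjacent or have a common neighbor in $S$, their distance is at most $2$. Otherwise $N(a)\cap N(b)\subseteq F$, so $S\subseteq U_{ab}$ and $F\in\mathcal F_{a,b,\tau}$. Choose steady vertices $w$ and $w'$ within distance $3$ of $a$ and $b$, respectively. Since $\mathcal B_{a,b,\tau}$ does not hold, $w$ and $w'$ meet. The distance between $a$ and $b$ is thus at most $3+6+3=12$.

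\paragraph{Case 2: $F$ is not tame.}
Then $\tau>m/C$ or $|Y|<m/8$, and \Cref{lem:packing} gives $\diam(R)<15C$.

\medskip
In all cases $\diam(R)\le15C-1$. By \Cref{lem:reduction}, the diameter is at most $15C$ for every set of at most $k-1$ vertices and edges. This is the bound in \Cref{thm:main}.

Finally, suppose that $k\le n/(C+1)$, or equivalently that $m\ge Ck$. Then $m\ge C$, and every fault set has $\tau\le k\le m/C$. Also $k\le m/8$, so \Cref{lem:packing}(b) shows that $|Y|\ge m/8$. Hence every fault set is tame, and Case 1 always applies. Together with \Cref{lem:reduction}, this proves \Cref{thm:sparse}. \qed

\subsection{Running Time Analysis}\label{sec:time}

\Cref{alg:draw,alg:fan,alg:final} need $O(n^2)$ disjoint-path computations in total. It remains to find an outcome for which no bad event holds. We may assume that $m\ge C$, since otherwise every outcome works.

Some bad events involve too many fault sets to be tested directly, but these events are also very unlikely. Following Haeupler, Saha, and Srinivasan~\cite{HSS}, we run the resampling procedure on a subfamily of the events. Call a bad event \emph{monitored} if it is one of the events $\mathcal A_x$, or if it is an event $\mathcal B_{a,b,\tau}$ with $\theta^\tau\le n$.

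Each monitored event can be tested in polynomial time. This is clear for $\mathcal A_x$. For $\mathcal B_{a,b,\tau}$, we list the at most $\theta^{9\tau}\le n^9$ descriptions counted in \eqref{eq:count}. For each one, we check whether it describes a set in $\mathcal F_{a,b,\tau}$ and, if so, whether all pairs of steady vertices meet.

By \Cref{lem:bad} and (L2), the resampling procedure on the monitored events runs in expected polynomial time. There are at most $n^3$ unmonitored events. By \Cref{lem:bad}, each has probability at most $\theta^{-24\tau}<n^{-24}$ and shares variables with at most $2m^5$ monitored events. By (L3), the probability that one of them holds for the output is at most
$$
e\cdot n^3\cdot n^{-24}\le1/n.
$$
Thus, with probability at least $1-1/n$, no bad event holds, and \Cref{alg:final} returns a routing with the bounds proved above. This completes the proof of \Cref{thm:main}. \qed

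\end{document}
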